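\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cRH}{\mathcal{RH}}
\newcommand{\tC}{\widetilde C}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}

\title[Klein coverings of hyperelliptic curves]{A short proof of the Prym--Torelli theorem for Klein coverings of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bor\'owka and Ortega showed that an \'etale Klein covering of a hyperelliptic curve of genus 3 is determined by its polarised Prym variety. We give a short proof, which rests on the classical Torelli theorem and a parity argument. It applies to hyperelliptic curves of every genus $g\geq 3$.
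\end{abstract}
\maketitle

\section*{Introduction}

Let $H$ be a smooth complex hyperelliptic curve of genus $g$. By a Klein covering we mean a connected \'etale Galois covering $f:\tC\to H$ with group $V\simeq\ZZ_2^2$. Its Prym variety $P=(\ker\Nm_f)^0\subset J\tC$ has dimension $3g-3$ and inherits a polarisation $\Xi$ from $J\tC$. The Prym--Torelli problem asks whether $(P,\Xi)$ determines $f$.

Bor\'owka and Ortega gave a positive answer for $g=2$ in \cite{BO20}, for hyperelliptic $\tC$ in \cite{BO24}, and for $g=3$ in \cite{BO26}. The same question for cyclic coverings of hyperelliptic curves is studied in \cite{NOS24, BNOS, Sh26}. Following \cite{BO26}, write $\cRH_3^{iso}$ and $\cRH_3^{ni}$ for the moduli spaces of Klein coverings of hyperelliptic genus 3 curves for which $\ker f^*\subset JH[2]$ is, respectively is not, isotropic for the Weil pairing. Write $\cA_6^\delta$ for the moduli space of abelian sixfolds with a polarisation of type $\delta$. We prove the following.

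\begin{thm}\label{main}
Let $g\geq3$. Two Klein coverings of hyperelliptic curves of genus $g$ with isomorphic polarised Prym varieties are isomorphic. In particular, the Prym maps
$$
\cP_3^{iso}:\cRH_3^{iso}\to\cA_6^{(1,1,1,2,2,4)},\qquad
\cP_3^{ni}:\cRH_3^{ni}\to\cA_6^{(1,1,1,1,4,4)}
$$
are injective.
\end{thm}

This contains the main theorem of \cite{BO26}, which asserts injectivity on each of the four irreducible components. The proof given there takes the components one at a time. It computes the isotypical decomposition of $P$, recognises Jacobians by their polarisation types, and rebuilds $\tC$ as a fibred product. One component also needs results of Shokurov and Teixidor, to show that certain Prym varieties are not Jacobians, and another relies on \cite{BO24}.

We need none of these steps, because we compare branch points instead of rebuilding curves. The covering is encoded by a partition of the branch locus of $H\to\PP^1$ into four blocks, one for each lift of the hyperelliptic involution. Given an isomorphism of Prym varieties, the Torelli theorem for the quotient of $\tC$ by one lift yields a M\"obius transformation that matches the other three blocks. A second quotient yields a transformation that matches the missing block. A relation between three 2-torsion points forces the two transformations to agree on the largest block, so they are equal if that block has at least three points. The only remaining partition consists of four pairs, and there the pigeonhole principle applies.

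Two ideas are taken from earlier work. The first is to recover involutions of $\tC$, and through them Jacobians of quotient curves, from the action on the kernel of the polarisation. It is used in \cite{NOS24}, \cite[Proposition 2.1]{BNOS} and \cite[Section 1]{BO26}, and Proposition \ref{Sigma} below repeats that argument. The second is to match the branch points of different quotients by means of 2-torsion points common to their Jacobians. It appears in \cite[Section 4]{BO24} for hyperelliptic $\tC$, and Saikia \cite[Theorem C]{Sa26} uses such a matching for ramified double coverings. What we add is a matching argument that works for all partitions and does not require deciding which subvarieties of $P$ are Jacobians.

The paper is organised in three sections. Section 1 recalls the classical results we use and describes the partition. In Section 2 we match the involutions of two coverings with the same Prym variety. Section 3 contains the proof of Theorem \ref{main}.

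\section{Preliminaries}

\subsection{Jacobians}
Curves are smooth, connected and projective over $\CC$. An automorphism of a curve acts on the Jacobian by push-forward, and we use the same letter for both maps. We need three standard facts.
\begin{itemize}
\item[(J1)] (Torelli, \cite[Theorem 12.1]{Mi}.) Let $X,X'$ have genus at least 2. Every isomorphism $JX\to JX'$ of polarised Jacobians equals $\pm u_*$ for an isomorphism $u:X\to X'$. Moreover, $u$ is determined by $u_*$.
\item[(J2)] (\cite[Proposition 11.4.3, Lemma 12.3.1]{BL}.) Let $q:Y\to X$ be a covering. The principal polarisation of $JY$ pulls back under $q^*$ to $\deg q$ times that of $JX$. If $q$ factors through no non-trivial \'etale covering of $X$, then $q^*$ is injective.
\item[(J3)] (\cite[Section 12.1]{BL}.) The addition map $f^*JH\times P\to J\tC$ is an isogeny, and it pulls the principal polarisation back to the product of the restricted ones. The kernel $K(\Xi)$ of the polarisation $\Xi$ equals $f^*JH\cap P$.
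\end{itemize}

\subsection{Types of Klein coverings}
From now on $g\geq 3$. Let $x:H\to\PP^1$ be the hyperelliptic map and $B\subset\PP^1$ its branch locus. Every \'etale double covering of $H$ is obtained by adjoining the square root of a polynomial in $x$, see \cite[p.~346]{Mu}. Hence $\CC(\tC)$ is generated over $\CC(x)$ by three square roots, and $\tC\to\PP^1$ is Galois with group $G\simeq\ZZ_2^3$. The lifts of the hyperelliptic involution form the coset
$$
G\setminus V=\{j_1,j_2,j_3,j_4\},\qquad j_1j_2j_3j_4=1.
$$
As $f$ is \'etale and $G$ is abelian, the four points above a point $a\in B$ have a common stabiliser, generated by one of the $j_i$. Let $B_i$ be the set of those $a$ for which it is $\langle j_i\rangle$. Then
$$
B=B_1\sqcup B_2\sqcup B_3\sqcup B_4 .
$$
Put $n_i=|B_i|$, and number the lifts so that $n_1\geq n_2\geq n_3\geq n_4$. We call $(n_1,n_2,n_3,n_4)$ the \emph{type} of $f$. For a set $I$ of one or two indices, let $q_I:\tC\to C_I$ be the quotient by $\langle j_i: i\in I\rangle$. All arrows in the following diagram, except $f$, have degree 2.
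$$
\xymatrix@R=.6cm@C=1cm{
\tC\ar[r]\ar[d]_f & C_i\ar[r] & C_{ik}\ar[d]\\
H\ar[rr]^x && \PP^1
}
$$
The branch locus of $C_I\to\PP^1$ is $B^I:=\bigcup_{k\notin I}B_k$.

\begin{lem}\label{partition}
The covering $f$ is determined up to isomorphism by $(B_1,\dots,B_4)$. For $i\neq k$ the sum $n_i+n_k$ is even and positive. In particular $n_3\geq1$ and $n_2\leq g$. Moreover, $g(C_i)=2g-1-n_i$.
\end{lem}
\begin{proof}
A quadratic extension of $\CC(x)$ is determined by its branch locus. So the partition determines $\CC(H)$ and the six fields $\CC(C_{ik})$, whose compositum is $\CC(\tC)$. The union of any two blocks is the branch locus of one of these six connected double coverings, so its cardinality is even and positive. Thus $n_3+n_4\geq 2$ and $n_1+n_2\leq 2g$. The genus of $C_i$ follows from the Hurwitz formula, since $g(\tC)=4g-3$ and $j_i$ has $4n_i$ fixed points.
\end{proof}

For $g=3$ the types are $(5,1,1,1)$, $(3,3,1,1)$, $(2,2,2,2)$ and $(4,2,2,0)$. These are the cases I.1, I.2, II.1 and II.2 of \cite{BO26}, where an equivalent description by configurations of points is given.

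Set $J_I=q_I^*JC_I\subset J\tC$. This is the image of $q_I^*\Nm_{q_I}=\prod_{i\in I}(1+j_i)$. The group $G$ preserves $P$. On $f^*JH$ the subgroup $V$ acts trivially and each $j_i$ acts as $-1$. Hence
\begin{equation}\label{images}
J_i=(1+j_i)P,\qquad J_{ik}=(1+j_i)(1+j_k)P .
\end{equation}
Since $j_1+j_2+j_3+j_4=j_1f^*\Nm_f$ vanishes on $P$ and $j_3j_4=j_1j_2$, we also have
\begin{equation}\label{J34}
J_{34}=(1-j_1)(1-j_2)P .
\end{equation}

\subsection{Points of order two}
For $a\in B$, let $D_a$ be the sum of the four points of $\tC$ above $a$. For a divisor $Z=\sum_{a\in B}c_a\,a$ of degree zero, denote by $[Z]\in J\tC$ the class of $\sum c_aD_a$. Since $2D_a$ is a fibre of $\tC\to\PP^1$, we have $2[Z]=0$. If $a\in B^I$, then $q_I$ is unramified above $a$, so $D_a$ is the pullback of the reduced fibre of $C_I$ over $a$. Therefore
\begin{equation}\label{inJ}
[a-b]\in J_I\qquad\text{for all } a,b\in B^I.
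\end{equation}
The next lemma is a form of the usual descent criterion for double coverings.

\begin{lem}\label{parity}
\begin{enumerate}
\item If $[\sum c_a\,a]\in J_i$, then the integers $c_a$ with $a\in B_i$ all have the same parity.
\item Assume that no block is empty. If $a,b\in B_1$ and $[a-b]=0$, then $a=b$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $h$ be a rational function on $\tC$ with $j_i$-invariant divisor, so that $h\circ j_i=\pm h$. Near a fixed point, $j_i$ is $t\mapsto -t$ in a suitable coordinate. Hence the orders of $h$ at the fixed points of $j_i$ are all even if the sign is $+$, and all odd if it is $-$.

For (1), take $h$ with $\dv h=\sum c_aD_a-q_i^*E$, where $E$ is a divisor on $C_i$. Its order at a point above $a\in B_i$ is congruent to $c_a$ modulo 2.

For (2), take $h$ with $\dv h=D_a-D_b$. Each of $j_2,j_3,j_4$ has a fixed point, at which $h$ has order zero. So $h$ is invariant under these three involutions, hence under their product $j_1$. Its order above $a$ is then even, which forces $a=b$.
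\end{proof}

\section{Involutions on the Prym variety}

Consider the following set, which depends only on $(P,\Xi)$:
$$
\Sigma=\{\gamma\in\Aut(P,\Xi)\ :\ \gamma=-1\text{ on }K(\Xi)\}.
$$

\begin{prop}[cf. \cite{BNOS, BO26}]\label{Sigma}
The set $\Sigma$ consists of the restrictions to $P$ of $j_1,\dots,j_4$ and of $-\s$ for $\s\in V$.
\end{prop}
\begin{proof}
These automorphisms act as $-1$ on $f^*JH$, so they lie in $\Sigma$ by (J3). Conversely, let $\gamma\in\Sigma$. By (J3), the automorphism $(-1,\gamma)$ of $f^*JH\times P$ preserves the kernel of the addition map and descends to a polarised automorphism of $J\tC$. By (J1) the latter is $\pm\alpha$ for some $\alpha\in\Aut(\tC)$. Then $\Nm_f\circ\,\alpha=\mp\Nm_f$, so $\alpha^*$ acts as the scalar $\mp1$ on $f^*H^0(H,\omega_H)$. The function $x$ is a ratio of two holomorphic forms on $H$, so $\alpha$ preserves it. This means that $\alpha\in G$. Finally, $\pm\alpha$ acts as $-1$ on $f^*JH$, so the sign is $+$ if $\alpha\notin V$ and $-$ if $\alpha\in V$.
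\end{proof}

For the rest of the paper, fix a second Klein covering $f':\tC'\to H'$ of a hyperelliptic curve of genus $g$, and an isomorphism
$$
\phi:(P,\Xi)\to(P',\Xi').
$$
Objects attached to $f'$ carry a prime. Call the type of $f$ \emph{exceptional} if $n_2\geq3$ and $n_3=n_4=1$.

\begin{prop}\label{match}
The lifts $j_i'$ can be renumbered so that $n_i'=n_i$ for all $i$ and the following holds.
\begin{enumerate}
\item If the type is not exceptional, then $\phi j_i=j_i'\phi$ on $P$ for all $i$.
\item If it is exceptional, then $\phi j_i=j_i'\phi$ holds on $P$ for $i=1,2$, and on $J_2$ for $i=3,4$.
\end{enumerate}
\end{prop}
\begin{proof}
Conjugation by $\phi$ is a bijection $\Sigma\to\Sigma'$ that preserves $d(\gamma):=\dim\,(1+\gamma)P$. For $1\neq\s\in V$, the variety $(1-\s)P=(1-\s)J\tC$ is the Prym variety of the \'etale double covering $\tC\to\tC/\s$. Together with \eqref{images} and Lemma \ref{partition}, this gives
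$$
d(j_i)=2g-1-n_i,\qquad d(-1)=0,\qquad d(-\s)=2g-2 .
$$
In particular $\s\neq 1$ on $P$, so the four $j_i$ are distinct on $P$. The elements of $\Sigma$ with $d\notin\{0,2g-2\}$ are exactly the $j_i$ with $n_i\notin\{1,2g-1\}$.

If there is no such element, both coverings have type $(2g-1,1,1,1)$. Then $j_1=-1$ on $P$, so $-V=j_1V$ and $\Sigma=\{j_1,\dots,j_4\}$. The same holds for $\Sigma'$, and we are done.

Otherwise neither covering has this type. So no block has $2g-1$ points, and each covering has at most two blocks with one point. We can therefore renumber so that $n_i'=n_i$ for all $i$, and $\phi j_i=j_i'\phi$ whenever $n_i\neq1$. If at most one $n_i$ equals 1, the relation $j_1j_2j_3j_4=1$ gives (1).

If two of the $n_i$ equal 1, the type is exceptional. We have matched $j_1$ and $j_2$, so $\phi(J_2)=J_2'$. The double covering $C_{12}\to\PP^1$ has two branch points, so $(1+j_1)J_2=J_{12}=0$. Thus on $J_2$ we have $j_1=-1$, $j_2=1$ and $j_4=-j_3$, and $\Sigma$ restricts to $\{\pm1,\pm j_3\}$. The same is true on $J_2'$. Hence $\phi j_3=\pm j_3'\phi$ on $J_2$, and (2) follows after exchanging $j_3'$ and $j_4'$ if necessary.
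\end{proof}

\section{Injectivity of the Klein Prym map}

We keep the numbering of Proposition \ref{match}. First we pass from $\phi$ to automorphisms of $\PP^1$.

\begin{lem}\label{moebius}
Let $I$ be a set of one or two indices with $g(C_I)\geq2$ and $n_i>0$ for $i\in I$. Assume that $\phi(J_I)=J_I'$ and that $\phi j_k=j_k'\phi$ on $J_I$ for all $k$. Then there is $m_I\in\Aut(\PP^1)$ mapping $B^I$ onto $(B')^I$ such that
\begin{equation}\label{transport}
\phi[a-b]=[m_I(a)-m_I(b)]\qquad\text{for all }a,b\in B^I .
\end{equation}
If $I=\{i\}$, then moreover $m_i(B_k)=B_k'$ for every $k\neq i$.
\end{lem}
\begin{proof}
The Galois group of $q_I$ is generated by elements with fixed points, so $q_I$ factors through no non-trivial \'etale covering of $C_I$. The same holds for $q_I'$. By (J2), $\phi$ restricts to an isomorphism $JC_I\to JC_I'$ of polarised Jacobians. By (J1) it equals $\pm u_*$ for an isomorphism $u:C_I\to C_I'$, and $uj_k=j_k'u$ for all $k$, because both sides induce the same map of Jacobians.

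Hence $u$ descends to an automorphism $m_I$ of $\PP^1$ that matches the branch loci. Since $u$ sends the reduced fibre over $a$ to the reduced fibre over $m_I(a)$, we get \eqref{transport} up to sign, and the sign is irrelevant for 2-torsion points. If $I=\{i\}$, the $j_k$ with $k\neq i$ induce three distinct involutions of $C_i$, and $B_k$ is the image of the set of fixed points of $j_k$ on $C_i$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{partition}, it is enough to find one automorphism of $\PP^1$ that maps $B_k$ onto $B_k'$ for all $k$. The same lemma shows that $n_2,n_3>0$ and that $C_2$ and $C_3$ have genus at least $g-1\geq2$. By Proposition \ref{match} and \eqref{images}, we have $\phi(J_i)=J_i'$ for $i=1,2$, and for all $i$ if the type is not exceptional.

\smallskip
\emph{Step 1: two M\"obius transformations.}
Lemma \ref{moebius} gives $m:=m_2$, which satisfies \eqref{transport} on $B_1\cup B_3\cup B_4$ and maps $B_k$ onto $B_k'$ for $k=1,3,4$. We claim that there is also $\mu\in\Aut(\PP^1)$ which satisfies \eqref{transport} on $B_1\cup B_2$ and maps $B_k$ onto $B_k'$ for $k=1,2$. It will then suffice to show that $m=\mu$.

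If the type is not exceptional, take $\mu=m_3$. If it is exceptional, then $C_{34}$ has genus $g-1$, and $\phi(J_{34})=J_{34}'$ by \eqref{J34}. On both of these varieties the four lifts act as $-1,-1,1,1$. So Lemma \ref{moebius} applies, and we take $\mu=m_{34}$, which maps $B_1\cup B_2$ onto $B_1'\cup B_2'$. For distinct $a,b\in B_1$ we have $[a-b]\in J_2$ by \eqref{inJ}, hence $[\mu(a)-\mu(b)]\in J_2'$. As $n_2\geq3$, some point of $B_2'$ has coefficient zero in $\mu(a)-\mu(b)$, so $\mu(a)\notin B_2'$ by Lemma \ref{parity}(1). Thus $\mu(B_1)=B_1'$ and $\mu(B_2)=B_2'$.

\smallskip
\emph{Step 2: the case $n_1\geq3$.}
Choose $b\in B_2$ and $c\in B_3$. By \eqref{inJ} we have $[b-c]\in J_1$. For any $a\in B_1$, apply $\phi$ to the relation $[b-c]=[b-a]+[a-c]$. This gives
$$
[\mu(b)-\mu(a)+m(a)-m(c)]\in J_1' .
$$
Of the four points in this divisor, exactly $\mu(a)$ and $m(a)$ lie in $B_1'$. As $n_1\geq3$, some point of $B_1'$ has coefficient zero. By Lemma \ref{parity}(1) the coefficient of $m(a)$ is even, so $m(a)=\mu(a)$. Thus $m$ and $\mu$ agree at three or more points, and $m=\mu$.

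\smallskip
\emph{Step 3: the case $n_1\leq2$.}
Here $g=3$ and the type is $(2,2,2,2)$, so Lemma \ref{moebius} provides $m_1$, $m_2$ and $m_3$. Each of them restricts to one of the two bijections $B_4\to B_4'$, so two of them agree on $B_4$. After permuting the indices $1,2,3$ for both coverings, we may assume that these are $m=m_2$ and $\mu=m_3$. For $a\in B_1$ and $b\in B_4$, equation \eqref{transport} gives
$$
[m(a)-m(b)]=\phi[a-b]=[\mu(a)-\mu(b)].
$$
Hence $[m(a)-\mu(a)]=0$, and $m(a)=\mu(a)$ by Lemma \ref{parity}(2). So $m$ and $\mu$ agree on the four points of $B_1\cup B_4$, and again $m=\mu$.
\end{proof}

\begin{rem}
The comparison of $m$ with $\mu$ cannot be omitted, because the inclusions $J_2\supset J_{23}\subset J_3$ alone need not determine $f$. Take a general covering of type $(4,2,2,0)$ and replace $B_3$ by $\varepsilon(B_3)$, where $\varepsilon\in\Aut(\PP^1)$ acts on $B_1$ as a double transposition. Since $\varepsilon$ lifts to a translation of the elliptic curve $C_{23}$, the two inclusions are unchanged up to isomorphism. The covering does change, because the $j$-invariant of $B_2\cup B_3$ does. Step 2 distinguishes the two coverings by using the third subvariety $J_1$.
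\end{rem}

\end{document}
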